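% Claude. Autonomous unpublished manuscript
\magnification=1200
\baselineskip=14pt
\def\proof{\medskip\noindent{\bf Proof. }}
\def\O{{\cal O}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\f{\varphi}
\def\ra{\rightarrow}
\def\raa{\longrightarrow}
\def\Pic{\mathop{\rm Pic}}

\vskip 1.5 cm

\centerline{\bf EXTREMAL CONTRACTIONS}
\medskip
\centerline{\bf AND PERIODS OF HOLOMORPHIC 2-FORMS}

\bigskip

\beginsection Introduction: forms instead of line bundles.

An extremal contraction is defined in terms of divisors and curves, yet
divisors may span only a small part of the second cohomology of a
projective manifold. To detect an extremal ray in the cohomology ring one
has to control the remaining part too. This is done by Wi\'sniewski's
{\sl representability theorem}, [13] Theorem 2.4: if $\f:X\ra Y$ is a
Fano-Mori or crepant extremal contraction of a ray $R$, then
$$R^\perp=\f^*H^2(Y,\R)\quad\hbox{in}\quad H^2(X,\R).$$
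The present note gives a simpler proof of this theorem. The proof covers
its more general integral form, [13] Proposition 2.3, and its principal
application, [13] Proposition 3.1, on which the study of L-supported and
L-negligible rays is based.

The difficulty lies in the fibers of $\f$, which may be singular and
reducible. In [13] a class on a fiber is lifted to a line bundle on a
neighbourhood, and that bundle is then trivialized by the local analytic
version of the Base-Point-Free Theorem; cf.~also [4] Lemma 8.7. A second
approach was developed for rational singularities. Koll\'ar and Mori prove
that the second homology coming from the fibers is algebraic, see [10]
12.1.3 and its use in [1] Lemma 2.1. Closest to the present note is
Kaledin's [8] Lemma 2.7, which follows an idea of Wierzba [12]. There the
class of a symplectic form is shown to vanish on each fiber of a
resolution, by means of a simplicial resolution of the fiber and Deligne's
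mixed Hodge structure on it.

Like Kaledin, I look only at holomorphic 2-forms. This is enough, because
divisors and the rational span of such forms account for all of $H^2$.
The simplification is that a holomorphic 2-form can be handled by
calculus. Its conjugate is $\bar\partial$-exact near a fiber, so by Stokes'
formula its $L^2$-norm on every subvariety of the fiber is zero. Thus the
form itself vanishes along the fiber, and so do its periods. No
base-point-free theorem, no mixed Hodge theory and no resolution of the
fibers enter the argument. From birational geometry I keep only the
vanishing of $R^i\f_*\O_X$, which the earlier proofs use as well.

Section 1 contains two lemmas on 2-forms. Representability is deduced in
Section 2 and applied to Lefschetz discriminants in Section 3, where I also
show that this application can bypass the topology of the fibers
altogether. The Appendix supplies a direct proof of the classical fact
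about periods which is used in Section 1.


\beginsection Notation and definitions.

We denote by $X$ a complex projective manifold of dimension $n$ and by
$\omega$ a K\"ahler form representing an ample class $h$. Sheaves and
cohomology are taken in the complex topology. The first Chern classes of
line bundles span the subspaces $N^1_\Q(X)\subset H^2(X,\Q)$ and
$N^1(X)\subset H^2(X,\R)$.

The terminology is that of [13]. A {\sl contraction} is a morphism
$\f:X\ra Y$ onto a normal variety which satisfies $\f_*\O_X=\O_Y$ and is
not an isomorphism; its fibers are connected. It is {\sl elementary} if
$\dim N^1(X)/\f^*N^1(Y)=1$. The classes of contracted curves then lie on a
ray $R\subset H_2(X,\R)$, whose annihilator is a hyperplane
$R^\perp\subset H^2(X,\R)$. An elementary contraction is {\sl extremal} if
it is Fano-Mori ($-K_X$ is $\f$-ample) or crepant ($\f$ is birational and
$K_X=\f^*K_Y$). In both cases $-K_X$ is $\f$-nef and $\f$-big.

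We use the following standard facts.

\smallskip
\item{(V)} {\sl Relative Kawamata-Viehweg vanishing}, [9] Theorem 1-2-3.
If $-K_X$ is $\f$-nef and $\f$-big then $R^i\f_*\O_X=0$ for $i>0$.

\item{(H)} {\sl Hodge theory of projective manifolds}, [5]. In the Hodge
decomposition of $H^2(X,\C)$ the space $H^{2,0}$ consists of holomorphic
2-forms, which are closed, and its conjugate $H^{0,2}$ is functorially
isomorphic to $H^2(X,\O_X)$. Rational $(1,1)$-classes lie in $N^1_\Q(X)$
(Lefschetz). For $n\geq 2$, a real $(1,1)$-class $a$ with
$a\cdot h^{n-1}=a^2\cdot h^{n-2}=0$ is zero (Hodge index theorem).

\item{(S)} {\sl Stokes' formula}, [5] Chapter 0.2. If $Z\subset X$ is a
subvariety of dimension $d$ and $\psi$ is a smooth $(2d-1)$-form defined
near $Z$, then $\int_{Z_{\rm reg}}d\psi=0$.

\item{(T)} {\sl Triangulation}, [6], [3] Section 9.2. Regard $X$ as a real
algebraic submanifold of some $\R^N$. An algebraic subset $F\subset X$ has
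a finite semialgebraic triangulation $\tau:|K|\ra F$ which is smooth on
every open simplex. Finitely many given algebraic subsets of $F$ can be
made images of subcomplexes.

\item{(P)} {\sl Periods are computed on triangles}, see [2] or the
Appendix. If $\sigma$ is a closed 2-form on $X$ and $\tau^*\sigma=0$ on
every open triangle of such a triangulation, then the class of $\sigma$
restricts to zero in $H^2(F,\C)$.
\smallskip

\noindent Finally, for a $(2,0)$-form $\sigma$ on a K\"ahler manifold of
dimension $d\geq 2$, expansion in a unitary coframe gives
$$\sigma\wedge\bar\sigma\wedge\omega^{d-2}=c_d\,|\sigma|^2\,\omega^d,
\qquad c_d>0.\leqno(*)$$


\beginsection 1. Holomorphic 2-forms.

The first lemma takes the place of the local Base-Point-Free Theorem in
[13] and of the mixed Hodge structure in [8].

\proclaim Lemma 1.1. Let $F\subset X$ be an algebraic subset and $\sigma$
a holomorphic 2-form on $X$. If $\bar\sigma$ is $\bar\partial$-exact in a
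neighbourhood of $F$, then the class of $\sigma$ restricts to zero in
$H^2(F,\C)$.

\proof Write $\bar\sigma=\bar\partial\beta$ near $F$, with $\beta$ of type
$(0,1)$. Let $Z\subset F$ be an irreducible subvariety of dimension
$d\geq 2$. The form $\sigma\wedge\partial\beta\wedge\omega^{d-2}$ has type
$(d+1,d-1)$, so it vanishes on $Z_{\rm reg}$. As $\sigma$ and $\omega$ are
closed, (S) gives
$$\int_{Z_{\rm reg}}\sigma\wedge\bar\sigma\wedge\omega^{d-2}
=\int_{Z_{\rm reg}}d(\sigma\wedge\beta\wedge\omega^{d-2})=0.$$
By $(*)$ the pullback of $\sigma$ to $Z_{\rm reg}$ is zero. For $d\leq 1$
the same is true trivially.

Put $F_0=F$ and $F_{i+1}={\rm Sing}\,F_i$. We have shown that $\sigma$
pulls back to zero on each of the manifolds $F_i\setminus F_{i+1}$. By (T)
we can triangulate $F$ so that every open triangle is mapped smoothly into
one of them. Now (P) applies.
\medskip

The second lemma is a form of the familiar splitting of $H^2$ into an
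algebraic and a transcendental part.

\proclaim Lemma 1.2. If $W\subset H^2(X,\Q)$ is a subspace such that
$H^{2,0}(X)\subset W\otimes\C$, then $W+N^1_\Q(X)=H^2(X,\Q)$.

\proof This is clear for $n=1$. For $n\geq 2$ put
$q(a,b)=a\cdot b\cdot h^{n-2}$. It is enough to show that a rational class
$a$ which is $q$-orthogonal to $W+N^1_\Q(X)$ is zero. Let $\sigma$ be the
$(2,0)$-component of $a$. Then $0=q(a,\sigma)=q(\bar\sigma,\sigma)$, so
$\sigma=0$ by $(*)$. Hence $a$ has type $(1,1)$ and lies in $N^1_\Q(X)$.
Therefore $q(a,a)=q(a,h)=0$, and $a=0$ by the index theorem.


\beginsection 2. Representability.

In view of (V), the following statement contains [13] Proposition 2.3.
Its first part, and the Leray sequence used in the proof, are common to
[13], [8] and [1].

\proclaim Proposition 2.1. Let $\f:X\ra Y$ be a contraction such that
$R^1\f_*\O_X=R^2\f_*\O_X=0$. Then $R^1\f_*\Z_X=0$, the map
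$\f^*:H^2(Y,\Z)\ra H^2(X,\Z)$ is injective, and
$$H^2(X,\Q)=\f^*H^2(Y,\Q)+N^1_\Q(X).\leqno(1)$$
Moreover, the map $c_1:\Pic X/\f^*\Pic Y\ra H^2(X,\Z)/\f^*H^2(Y,\Z)$ is
injective and has finite cokernel.

\proof Pushing forward the exponential sequence we obtain exact sequences
$$\O_Y\buildrel\exp\over\raa\O_Y^*\raa R^1\f_*\Z_X\raa 0,\qquad
0\raa R^1\f_*\O_X^*\raa R^2\f_*\Z_X.\leqno(2)$$
The exponential is onto, so $R^1\f_*\Z_X=0$. By proper base change this
says that $H^1(F,\Z)=0$ for every fiber $F$, and then also $H^1(F,\C)=0$.
Hence, for $A=\Z$ or $\C$, the Leray spectral sequence gives an exact
sequence
$$0\raa H^2(Y,A)\buildrel\f^*\over\raa H^2(X,A)\raa
\prod_{y\in Y}H^2(\f^{-1}(y),A).\leqno(3)$$

Let $\sigma$ be a holomorphic 2-form on $X$. Since $R^2\f_*\O_X=0$, the
Dolbeault class of $\bar\sigma$ vanishes near each fiber. By Lemma 1.1 and
(3) the class of $\sigma$ lies in $\f^*H^2(Y,\C)$. Lemma 1.2 with
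$W=\f^*H^2(Y,\Q)$ now gives (1).

The cokernel of $c_1$ is finitely generated, so it is finite by (1). If
$L\in\Pic X$ and $c_1(L)$ comes from $Y$, then $c_1(L)$ defines the zero
section of $R^2\f_*\Z_X$. By (2), $L$ is trivial on the preimages of the
sets of an open covering of $Y$. Its transition functions descend because
$\f_*\O_X^*=\O_Y^*$, and so $L\in\f^*\Pic Y$. (As $Y$ is complete, its
analytic and algebraic Picard groups agree.)

\proclaim Theorem 2.2. If $\f:X\ra Y$ is an extremal contraction of a ray
$R$, then $R^\perp=\f^*H^2(Y,\R)$.

\proof By (V) and (1), the one-dimensional space $N^1(X)/\f^*N^1(Y)$ maps
onto $H^2(X,\R)/\f^*H^2(Y,\R)$. So $\f^*H^2(Y,\R)$ has codimension at most
one. It vanishes on contracted curves, hence it is the hyperplane
$R^\perp$.
\medskip

\noindent{\bf Example.} Holomorphic 2-forms on a fiber are a real
obstruction. The map from a K3 surface of Picard number one to a point is
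an elementary contraction with $R^1\f_*\O_X=0$, but $R^\perp$ has
dimension 21.


\beginsection 3. L-supported rays.

For $1\leq k\leq n$ choose a basis $(\nu_i)$ of $H^{n-k}(X,\R)$ and
consider the polynomial
$$\delta_k(\chi)=\det(\nu_i\cdot\nu_j\cdot\chi^k),\qquad
\chi\in H^2(X,\R).$$
A change of basis multiplies it by a non-zero constant, and by the Hard
Lefschetz Theorem it is not identically zero. Let $t$ be a linear form on
$H^2(X,\R)$ with kernel $R^\perp$. In the language of [13], the ray $R$ is
{\sl L-supported of type $k$ and multiplicity $\geq m$} if $t^m$ divides
$\delta_k$. We include the following result, with Wi\'sniewski's
determinant argument, to complete the passage from contractions to the
cohomology ring.

\proclaim Proposition 3.1. Let $\f:X\ra Y$ be an extremal contraction of a
ray $R$, and let $S\subset X$ be an algebraic subset with
$2\dim S-\dim\f(S)\geq n+m$, where $m\geq 1$. Then $R$ is L-supported of
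type $k=2\dim S-n$ and multiplicity $\geq m$.

\proof Passing to a component of top dimension we may assume that $S$ is
irreducible. Put $e=\dim\f(S)$, so that $k-e\geq m$. The class
$\nu\in H^{n-k}(X,\R)$ of $S$ is non-zero, and
$$\nu\cdot\eta^j=0\quad\hbox{for}\quad\eta\in R^\perp,\ j>e.\leqno(4)$$
Indeed, by Theorem 2.2 the restriction of $\eta^j$ to $S$ is pulled back
from $H^{2j}(\f(S),\R)=0$.

Fix $\xi$ with $t(\xi)=1$ and write $\chi=\eta+t(\chi)\xi$, where
$\eta\in R^\perp$ depends linearly on $\chi$. By (4),
$$\nu\cdot\chi^k=\sum_{j=0}^e{k\choose j}\,t(\chi)^{k-j}\,
\nu\cdot\eta^j\cdot\xi^{k-j}.$$
In a basis containing $\nu$, a whole row of the matrix defining $\delta_k$
is therefore divisible by $t^{k-e}$, and so is $\delta_k$.
\medskip

\noindent{\bf Remark.} If only Proposition 3.1 is wanted, one can prove (4)
from Lemma 1.2 without looking at the topology of any fiber. By Chow's
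lemma and resolution of singularities there are projective manifolds $S'$
and $B$, birational morphisms $f:S'\ra S\subset X$ and
$p:B\ra\f(S)\subset Y$, and a morphism $g:S'\ra B$ such that
$\f\circ f=p\circ g$. Put
$$W=\{a\in H^2(X,\Q):\ a\cdot R=0,\ \ f^*a\in g^*H^2(B,\Q)\}.$$
By (V) we have $H^2(X,\O_X)=\f^*H^2(Y,\O_Y)$, and so
$f^*H^{0,2}(X)\subset g^*H^{0,2}(B)$; this use of functoriality is taken
from [12]. Classes of type $(0,2)$ also vanish on curves. Hence
$W\otimes\C$ contains $H^{0,2}(X)$ and, by conjugation, $H^{2,0}(X)$.
Since $W\otimes\R$ contains $\f^*N^1(Y)$, Lemma 1.2 shows that it has
codimension at most one, so it equals $R^\perp$. Thus for
$\eta\in R^\perp$ the class $f^*\eta$ comes from $B$, and
$\nu\cdot\eta^j=f_*(f^*\eta^j)=0$ for $j>e=\dim B$.


\beginsection Appendix: periods over semialgebraic triangles.

Fact (P) is a special case of the theory of integration over semianalytic
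chains, see [2] and the recent accounts [7] and [11]. It would be obvious
if $\tau$ were smooth on closed triangles. The following approximation
takes care of the edges.

\medskip\noindent{\bf Proof of (P).}
Using a tubular retraction, extend $\sigma$ to a bounded closed form on a
neighbourhood $U$ of $X$ in $\R^N$. For a triangle $T$ of $K$, take its
barycenter as the origin and consider the loops
$$\gamma_r(x)=\tau(rx),\qquad x\in\partial T,\quad 0<r\leq 1.$$

These loops have uniformly bounded length. Indeed, let $H\subset\R^N$ be a
level set of a coordinate function. The sets $\gamma_r^{-1}(H)$ form a
semialgebraic family, so each has at most $M$ connected components, with
$M$ independent of $T$, $r$ and $H$ ([3] Section 9.3). If $H$ strictly
separates the ends of a side of a polygon inscribed in $\gamma_r$, then
the corresponding open arc of $\partial T$ contains one of these
components. So this happens for at most $M$ sides. Integrating over the
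levels of each coordinate, we bound the length of the polygon, and hence
of $\gamma_r$, by $L=NM\,{\rm diam}\,X$.

Let $\varepsilon>0$. On the 1-skeleton of $K$ choose a piecewise linear
interpolation $g$ of $\tau$ with $|g-\tau|<\varepsilon$. Its length on each
$\partial T$ is at most $L$. Choose $r<1$ such that
$|\gamma_s-\gamma_1|<\varepsilon$ for $r\leq s\leq 1$. Extend $g$ over $T$
by making it equal to $\tau$ on $rT$ and affine on each segment $[rx,x]$,
$x\in\partial T$. The resulting map of the 2-skeleton is piecewise smooth
and $2\varepsilon$-close to $\tau$. For small $\varepsilon$ it is therefore
homotopic to $\tau$ in $U$.

On $rT$ we have $g^*\sigma=0$. The rest of $T$ is mapped to a ruled strip,
whose rulings are shorter than $2\varepsilon$ and join two loops of length
at most $L$. Its area is at most $2\varepsilon L$, so
$$\Bigl|\int_T g^*\sigma\Bigr|\leq 2\varepsilon L\,\sup_U|\sigma|.$$
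The period of $\sigma$ over a simplicial cycle $\sum a_TT$ equals
$\sum a_T\int_Tg^*\sigma$ and does not depend on $\varepsilon$. Hence it is
zero. Such cycles generate $H_2(F,\C)$, which proves (P).


\beginsection References.

\item{[1]} Bakker, B., Lehn, C., A global Torelli theorem for singular
symplectic varieties, J. Eur. Math. Soc. {\bf 23} (2021), 949--994.

\item{[2]} Bloom, T., Herrera, M., De Rham cohomology of an analytic
space, Invent. Math. {\bf 7} (1969), 275--296.

\item{[3]} Bochnak, J., Coste, M., Roy, M.-F., {\it Real Algebraic
Geometry}, Springer, 1998.

\item{[4]} Das, O., Hacon, C., P\u aun, M., On the 4-dimensional minimal
model program for K\"ahler varieties, arXiv:2205.12205.

\item{[5]} Griffiths, Ph., Harris, J., {\it Principles of Algebraic
Geometry}, Wiley, 1978.

\item{[6]} Hironaka, H., Triangulations of algebraic sets, in {\it
Algebraic Geometry, Arcata 1974}, Proc. Sympos. Pure Math. {\bf 29}
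(1975), 165--185.

\item{[7]} Huber, A., The period isomorphism in tame geometry,
arXiv:2204.01402.

\item{[8]} Kaledin, D., Symplectic singularities from the Poisson point of
view, J. reine angew. Math. {\bf 600} (2006), 135--156;
arXiv:math/0310186.

\item{[9]} Kawamata, Y., Matsuda, K., Matsuki, K., Introduction to the
minimal model problem, Adv. Stud. Pure Math. {\bf 10} (1987), 283--360.

\item{[10]} Koll\'ar, J., Mori, S., Classification of three-dimensional
flips, J. Amer. Math. Soc. {\bf 5} (1992), 533--703.

\item{[11]} Ohmoto, T., Shiota, M., $C^1$-triangulations of semialgebraic
sets, J. Topol. {\bf 10} (2017), 765--775.

\item{[12]} Wierzba, J., Contractions of symplectic varieties, J.
Algebraic Geom. {\bf 12} (2003), 507--534; arXiv:math/9910130.

\item{[13]} Wi\'sniewski, J. A., Cohomological invariants of complex
manifolds coming from extremal rays, arXiv:math/9803010 (1998).

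\end
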